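# A short proof of the large deviation principle for Markov chains on two time-scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Popovic's large deviation principle for the slow component of a Markov chain on two time-scales. Beyond textbook facts, it uses only the Perron–Frobenius theorem and Bryc's lemma. Exponential tightness follows from the comparison principle, and the stated hypotheses force the fast state space to be finite. We then treat unbounded and piecewise deterministic fast components by changing one step of the proof, using neither eigenfunctions nor correctors. This extension needs a Lyapunov bound before the limit is taken, and an example shows that the bound cannot be omitted.

## 1. Introduction

**Previous work.** The theorem in question is Theorem 3.6 of Popovic [P]; we use the numbering of the arXiv version. Its proof follows Feng, Fouque and Kumar [FFK] and Kumar and Popovic [KP], in three stages.

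1. Two families of auxiliary Hamiltonians are built from approximate correctors. The limit is taken using [KP, Lemmas 6 and 7].
2. An "operator inequality" between the families is derived from [FK, Lemmas 11.35 and B.10] and from the Donsker–Varadhan lower bound for occupation measures [KP, Lemma 8].
3. Exponential tightness is obtained from [KP, Lemma 2].

Li and Lin [LL] treat chemical kinetics with finitely many fast states by change of measure. Kraaij and Schlottke [KS] treat weakly coupled systems with a compact fast space, and Peletier and Schlottke [PS] treat switching processes. Both obtain path-space results through the semigroup theory of Feng and Kurtz [FK]. Della Corte and Kraaij [DK] prove comparison principles for Hamiltonians of the type arising here. I know of no other proof of the theorem of [P] in its stated generality.

**What is new.** Sections 3 and 4 prove the theorem of [P] as stated, without any of the lemmas listed above. Two observations make this possible.

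- The comparison principle, which is a hypothesis of the theorem, already implies exponential tightness (Lemma 4).
- The hypotheses force the fast state space to be finite (Lemma 5). A Perron vector then replaces the auxiliary Hamiltonians and the operator inequality.

The paper [P] also aims at unbounded and piecewise deterministic fast components, and remarks that its Condition 3.2 can be dropped. Section 6 shows that the theorem becomes false if that condition is simply dropped. Section 5 proves a corrected version, Theorem 2, without Lemma 5. There the operator inequality is replaced by the convexity of one function of one real variable.

**Borrowed ideas.** Half-relaxed limits are due to Barles and Perthame [BP], and perturbed test functions to Evans [E]. In Section 5, the use of a short time step follows Barles and Souganidis [BS]. Defining the Hamiltonian by a long-time limit goes back to Freidlin [F]; see also [AB]. The weights $1\pm\theta$ appear in [FK, FFK]. Section 5.2 adapts arguments of Donsker and Varadhan [DV1].

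## 2. Setting and results

Let $Z^N=(X^N,Y^N)$ be a non-explosive Markov chain on $E^N\subset E=E_X\times E_Y\subset\mathbb R^d\times\mathbb R^{d'}$. Every point of $E$ is a limit of points $z_N\in E^N$. For each index $k$, the chain jumps by $(N^{-\alpha_i}\zeta_{ik})_i$ at rate $N^{\beta_k}\lambda^N_k(z)$. The functions $\lambda_k^N\ge0$ are locally bounded and converge to locally Lipschitz functions $\lambda_k$.

We make explicit three conventions that are implicit in [P]: there are finitely many $k$, the convergence of the rates is locally uniform, and $E_X$ is locally compact (for example, open or closed).

Conditions (C1)–(C4) below are Conditions 3.1–3.4 of [P].

**(C1)** For each slow coordinate $i$, we have $\alpha_i\ge1$, and $\beta_k\le\alpha_i$ whenever $\zeta_{ik}\ne0$. For each fast coordinate $j$, we have $\alpha_j\ge0$, and $\beta_k\le1+\alpha_j$ whenever $\zeta_{jk}\neq0$.

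In [P] equality is also required in some coordinates, which we do not need. Write the $k$th jump as $(a^N_k/N,\,b^N_k)$. We use (C1) only through its consequence
$$(a_k^N,b_k^N)\ \text{is bounded},\qquad N^{\beta_k-1}(a_k^N,b_k^N)\to(a_k,b_k).\tag{1}$$
The limits $a_k,b_k$ are the effective jumps of [P]. Put
$$b_0=\sum_k\lambda_ka_k,\qquad b=\sum_{\beta_k>1}\lambda_kb_k,\qquad c=\sum_{\beta_k=1}\lambda_k|b_k|,$$
$$V^{x,p}(y)=\sum_{\beta_k=1}\lambda_k(x,y)(e^{p\cdot a_k}-1)+\sum_{\beta_k>1}\lambda_k(x,y)\,p\cdot a_k,$$
$$L^{x,p}h(y)=\sum_{\beta_k=1}\lambda_k(x,y)e^{p\cdot a_k}\big(h(y+b_k)-h(y)\big)+b(x,y)\cdot\nabla h(y).$$

**(C2)** The functions $b_0,b,c$ are Lipschitz, $|b_0(z)|+|b(z)|\le C|z|$, and $\sup_yc(x,y)<\infty$ for each $x$.

**(C3)** For each $(x,p)$, the process on $E_Y$ generated by $L^{x,p}$ is Feller. Its transition probabilities $P_1(y,\cdot)$ have positive densities with respect to a reference measure.

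**(C4)** Each $V^{x,p}$ is bounded below. There is a positive $\varphi\in C^1(E_Y)$ with compact sublevel sets and the following property. For each compact $K\subset\mathbb R^d$, $\theta\in(0,1]$ and $l\in\mathbb R$, the sets
$$\{y:-\theta e^{-\varphi}L^{x,p}e^{\varphi}(y)-|V^{x,p}(y)|\le l\},\qquad x\in E_X,\ p\in K,$$
lie in one compact subset of $E_Y$.

The Hamiltonian $\bar H_0(x,p)$ is the principal eigenvalue of $V^{x,p}+L^{x,p}$. The proof in [P] uses it in the variational form
$$\bar H_0(x,p)=\sup_{\mu:\,J(\mu)<\infty}\Big(\int V^{x,p}d\mu-J(\mu)\Big),\qquad J(\mu)=-\inf_{h\in\mathcal D^{++}}\int\frac{L^{x,p}h}{h}\,d\mu.\tag{2}$$
Here $\mu$ ranges over probability measures. The set $\mathcal D^{++}$ consists of the $h\in C_b(E_Y)$ with $\inf h>0$ that lie in the domain of the generator, meaning that $P_th-h=\int_0^tP_sL^{x,p}h\,ds$ with $L^{x,p}h\in C_b(E_Y)$. For a finite irreducible chain, (2) is the classical formula for the Perron eigenvalue [DV2].

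We consider the equation
$$\partial_tu=H(x,\nabla u)\quad\text{on }(0,T]\times E_X.\tag{3}$$
A bounded upper semicontinuous function $v$ on $[0,T]\times E_X$ is a *subsolution* if $\partial_t\psi\le H(x,\nabla\psi)$ at every local maximum of $v-\psi$ in $(0,T]\times E_X$, for every $\psi\in C^1$. *Supersolutions* are defined symmetrically. The weak comparison principle is the following statement.

**(CP)** If $v$ is a subsolution, $w$ is a supersolution, and $v(0,\cdot)\le f\le w(0,\cdot)$ for some $f\in C_b(E_X)$, then $v\le w$.

**Theorem 1** ([P, Theorem 3.6]). *Assume (C1)–(C4), and (CP) for $H=\bar H_0$. Let $Z^N_0$ be deterministic, with $X^N_0\to x_0\in E_X$ and $Y^N_0$ in a fixed compact subset of $E_Y$. Then, for each $f\in C_b(E_X)$, equation (3) has a unique bounded continuous viscosity solution $u^f$ with initial value $f$. For $t\le T$, the sequence $X^N_t$ is exponentially tight and satisfies the large deviation principle with speed $N$ and good rate function*
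$$I(x,x_0,t)=\sup_{f\in C_b(E_X)}\{f(x)-u^f(t,x_0)\}.$$

The extension needs two definitions. The exponential generator of $Z^N$ is
$$H_NF(z)=\sum_kN^{\beta_k-1}\lambda_k^N(z)\Big(e^{N[F(x+a_k^N/N,\,y+b_k^N)-F(x,y)]}-1\Big).$$
A continuous $g:E_Y\to[0,\infty)$ with compact sublevel sets is called **confining** if the following holds. For every $\chi\in C^1(\mathbb R^d)$, compact $B\subset E_X$ and $\kappa>0$, the quantity
$$\limsup_{N\to\infty}\ \sup\{H_N(\chi+g/N)(x,y):(x,y)\in E^N,\ x\in B,\ r\le g(y)\le\kappa N\}$$
is less than $+\infty$ for $r=0$ and tends to $-\infty$ as $r\to\infty$. Here $\sup\emptyset=-\infty$.

The **frozen process** $(\xi,\eta)$ at $x$ starts from $(0,y)$. It jumps by $(a_k,b_k)$ at rate $\lambda_k(x,\eta)$ when $\beta_k=1$. Between jumps it has velocity $\sum_{\beta_k>1}\lambda_k(x,\eta)(a_k,b_k)$. Thus $\eta$ has generator $L^{x,0}$. Put
$$\Lambda(x,p,y)=\limsup_{s\to\infty}\frac1s\log\mathbb E_y\,e^{p\cdot\xi_s}.$$

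**Theorem 2.** *Assume (C1), that $E_Y$ is closed, and that the frozen processes exist in $\mathbb R^d\times E_Y$ for all time.*

*(a) Suppose that a confining function exists, that $\Lambda(x,p,y)=H(x,p)$ does not depend on $y$, and that (CP) holds for $H$. Then the conclusions of Theorem 1 hold.*

*(b) Conditions (C3) and (C4) imply $\Lambda(x,p,y)=\bar H_0(x,p)$ for all $y$, with $\bar H_0$ given by (2).*

*(c) In the standard scaling, where $\beta_k=1$, $\lambda^N_k=\lambda_k$ and $(a_k^N,b_k^N)=(a_k,b_k)$ for all $k$, the function $\varphi$ of (C4) is confining.*

So (C2) can be dropped in the standard scaling, and in general it can be replaced by the existence of a confining function. The proof in [P, §6.1] relies on the same property. The compact containment described there as "easily seen" includes the assertion that $\theta\varphi$ is confining.

## 3. Two general lemmas

Fix a confining function $g$. In the setting of Theorem 1 it will be an arbitrary nonnegative function on a finite set.

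Let $f\in C_b(E_X)$. Let $f_N$ be Borel functions with $|f_N|\le m$ that converge to $f$ uniformly on compact sets. Put
$$u_N(t,z)=\frac1N\log\mathbb E_z\,e^{Nf_N(X_t^N)}.$$
Then $|u_N|\le m$. By Kolmogorov's backward equation, $u_N$ is $C^1$ in $t$ and $\partial_tu_N=H_Nu_N$. Define
$$\bar u(t,x)=\lim_{\varepsilon\downarrow0}\ \sup\{u_N(t',x',y'):N>1/\varepsilon,\ |t'-t|+|x'-x|+g(y')/N<\varepsilon\},$$
and define $\underline u$ with $\inf$ in place of $\sup$. These functions are bounded and satisfy $\underline u\le\bar u$. They are upper and lower semicontinuous, respectively.

**Lemma 3.** *(a) We have $\bar u(0,\cdot)\le f\le\underline u(0,\cdot)$.*

*(b) Let $\psi\in C^1$, let $\bar u-\psi$ have a local maximum at $(t_*,x_*)$ with $t_*>0$, and put $(q,p)=(\partial_t\psi,\nabla\psi)(t_*,x_*)$. There exist $\rho>0$ and $C^1$ functions $\gamma(t),\chi(x)$, depending only on $\bar u,\psi,m$ and the point, with $\gamma'(t_*)=q$, $\nabla\chi(x_*)=p$ and the following property. Put*
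$$F_N=\chi+g/N,\qquad\Phi_N=u_N-\gamma-F_N.$$
*Along a subsequence there are points $(t_N,z_N)\to(t_*,x_*,y_*)$, with $y_*\in E_Y$, such that*
$$\Phi_N(t,z)\le\Phi_N(t_N,z_N)+N^{-2}\quad\text{whenever }|t-t_*|\le2\rho,\ |x-x_*|\le2\rho,\tag{4}$$
$$\gamma'(t_N)\le H_NF_N(z_N)+N^{-1}.\tag{5}$$

*(c) At a local minimum of $\underline u-\psi$, the same holds with $F_N=\chi-g/N$, with the inequalities (4) and (5) reversed and their error terms negated.*

*Proof.* We first choose the points for arbitrary $\gamma,\chi$. Take an interval $[t_1,t_2]\subset[0,T]$, and take $\rho$ so small that $B=\{x\in E_X:|x-x_*|\le2\rho\}$ is compact. Restrict $\Phi_N$ to $t\in[t_1,t_2]$ and $x\in B$. Choose $z_N$ so that $\max_t\Phi_N(t,z_N)$ is within $\delta\le N^{-2}$ of $\sup\Phi_N$, and let $t_N$ attain this maximum. For fixed $N$, the point $z_N$ lies in a compact subset of $E$ that does not depend on $\delta$.

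Suppose that $t_N>t_1$, that $|x_N-x_*|\le\rho$, and that $N$ is so large that one jump from $z_N$ keeps $x$ in $B$. Then $\gamma'(t_N)\le\partial_tu_N=H_Nu_N$ at $(t_N,z_N)$. Each increment of $F_N$ from $z_N$ is at least the corresponding increment of $u_N(t_N,\cdot)$ minus $\delta$. Since $H_N$ is increasing in the increments,
$$H_NF_N(z_N)\ge H_Nu_N(t_N,z_N)-C_N\delta,$$
with $C_N$ independent of $\delta$. We fix $\delta\le1/(NC_N)$. Then (5) holds under the three suppositions.

(a) Given $x_*$ and $\varepsilon>0$, choose $\rho$ so that $f\le f(x_*)+\varepsilon$ on $B$. Take $[t_1,t_2]=[0,T]$, $\chi=(2m+2)|x-x_*|^2/\rho^2$, and $\gamma=qt$ with $q>0$.

Comparison with points converging to $(0,x_*,y)$, for a fixed $y$, gives $\Phi_N(t_N,z_N)\ge-m-1$ for large $N$. Hence $\chi(x_N)+g(y_N)/N\le2m+1$, and in particular $|x_N-x_*|\le\rho$. Since $g$ is confining, $H_NF_N(z_N)$ has an upper bound independent of $q$.

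For large $q$, inequality (5) therefore fails, and so $t_N=0$ for large $N$. Thus
$$\bar u(0,x_*)\le\limsup_N\,\sup\Phi_N\le\limsup_Nf_N(x_N)\le f(x_*)+\varepsilon.$$

(b) Take $t_1=t_*-2\rho>0$ and $t_2=\min(t_*+2\rho,T)$, with $\rho$ so small that $(t_*,x_*)$ maximises $\bar u-\psi$ on $[t_1,t_2]\times B$. Let $w$ be the modulus of continuity of $D\psi$ on a ball containing this set. Put $\omega(r)=Cr^2+\int_0^{4r}w$ and
$$\gamma(t)=q(t-t_*)+\omega(|t-t_*|),\qquad\chi(x)=p\cdot(x-x_*)+\omega(|x-x_*|).$$
Since $\omega(r)>2r\,w(2r)$ for $r>0$, we have $\gamma+\chi>\psi-\psi(t_*,x_*)$ on this set, except at $(t_*,x_*)$. So this point is the only maximiser of $\bar u-\gamma-\chi$. Take $C$ so large that $\gamma+\chi\ge2m+2$ whenever $|t-t_*|\ge\rho$ or $|x-x_*|\ge\rho$.

Along a subsequence realising $\bar u(t_*,x_*)$,
$$\liminf\Phi_N(t_N,z_N)\ge\bar u(t_*,x_*)\ge-m.\tag{6}$$
Hence $g(y_N)=O(N)$, and eventually $|t_N-t_*|<\rho$ and $|x_N-x_*|<\rho$. So (4) and (5) hold.

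By (5), $H_NF_N(z_N)$ is bounded below. Since $g$ is confining, $g(y_N)$ is bounded, and we may assume that $(t_N,z_N)$ converges. By (6), the limit of $(t_N,x_N)$ maximises $\bar u-\gamma-\chi$, so it equals $(t_*,x_*)$.

(c) The function $-u_N$ solves the backward equation for the operator $\check H_NF=-H_N(-F)$. This operator is also increasing in the increments, and $\check H_N\le H_N$ because $1-e^{-r}\le e^r-1$. So the arguments above apply to $-u_N,-f,-\psi$. They give (c) and the second inequality in (a). ∎

We use **Bryc's lemma** [DZ, Theorem 4.4.2] in the following form. Suppose that random elements $\Xi_N$ of a metric space are exponentially tight, and that $\Gamma(f)=\lim N^{-1}\log\mathbb Ee^{Nf(\Xi_N)}$ exists for all $f\in C_b$. Then they satisfy the large deviation principle with good rate function $\sup_f\{f(x)-\Gamma(f)\}$.

**Lemma 4.** *Assume (CP). Suppose that, for every choice of $f$ and $(f_N)$, the function $\bar u$ is a subsolution of (3) and $\underline u$ is a supersolution. Then the conclusions of Theorem 1 hold.*

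*Proof.* By Lemma 3(a) and (CP), $\bar u\le\underline u$. So $\bar u=\underline u$ is a continuous solution $u^f$ with initial value $f$. It is unique by (CP), so it does not depend on $(f_N)$. Therefore
$$u_N(t,Z^N_0)\to u^f(t,x_0).\tag{7}$$
The choice $f_N=0$ shows that $u^0=0$.

Choose increasing compact sets $K_j\subset E_X$ such that every compact subset of $E_X$ lies in one of them. If exponential tightness fails, there are $\kappa>0$ and $N_1<N_2<\cdots$ with
$$\mathbb P(X^{N_j}_t\notin K_j)\ge e^{-\kappa N_j}.$$
Take $f_{N_j}=2\kappa\mathbf 1_{K_j^c}$, and $f_N=0$ for all other $N$. Then $f_N\to0$ uniformly on compact sets, but $u_{N_j}(t,Z_0^{N_j})\ge\kappa$. This contradicts (7).

Bryc's lemma and (7), with $f_N=f$, finish the proof. ∎

## 4. Proof of Theorem 1

**Lemma 5.** *Under (C2)–(C4), $b=0$, the set $E_Y$ is finite, and each $L^{x,p}$ is irreducible.*

*Proof.* Fix $x$. The set of possible jumps does not depend on $p$, so we take $p=0$.

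By (C2), the total rate of the jumps that move $y$ is at most some $\kappa$. With probability at least $e^{-\kappa}$, the process therefore follows the flow $\phi_s(y)$ of $b(x,\cdot)$ up to time 1. Thus $\phi_1(y)$ is an atom of $P_1(y,\cdot)$.

By (C3), all the measures $P_1(y',\cdot)$ have the same atoms. Hence $\phi_1(E_Y)$ is countable. Since $b$ is Lipschitz, $\phi_1$ is injective, so $E_Y$ is countable. A continuous path in a countable set is constant, so $b=0$. Every $y$ is then an atom of every $P_1(y',\cdot)$, which gives irreducibility.

Now $V^{x,0}=0$ and $-e^{-\varphi}L^{x,0}e^\varphi\le\kappa$ everywhere. By (C4) with $\theta=1$ and $l=\kappa$, the set $E_Y$ is compact. Being countable, it has an isolated point by Baire's theorem.

If a jump is possible from $y$, then by continuity of the rates it is possible from all nearby points. So non-isolated points can jump only to non-isolated points. By irreducibility every point is isolated, and the compact set $E_Y$ is finite. ∎

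Let $g$ be any function on the finite set $E_Y$, and let $\chi\in C^1$. If $z_N\in E^N$, $z_N\to(x,y)\in E$ and $p=\nabla\chi(x)$, then
$$H_N(\chi+g/N)(z_N)\to e^{-g(y)}\,(V^{x,p}+L^{x,p})e^g(y).\tag{8}$$
To see this, extend $g$ to a bounded continuous function that is constant near each point of $E_Y$. For large $N$, the exponent in the $k$th term of $H_N$ is
$$(p+o(1))\cdot a_k^N+g(y+b_k^N)-g(y).$$
By (1), the terms with $\beta_k<1$ tend to $0$. Those with $\beta_k=1$ tend to $\lambda_k(e^{p\cdot a_k+g(y+b_k)-g(y)}-1)$. Those with $\beta_k>1$ tend to $\lambda_k\,p\cdot a_k$. Since $b=0$, this proves (8).

It follows that every $g\ge0$ is confining. Also, $\bar u$ and $\underline u$ do not depend on $g$, since $g/N\to0$ uniformly.

Let $(t_*,x_*)$ and $(q,p)$ be as in Lemma 3(b) or (c). The matrix $V^{x_*,p}+L^{x_*,p}$ is irreducible and has nonnegative off-diagonal entries. By the Perron–Frobenius theorem, exactly one of its eigenvalues has a strictly positive eigenvector $v$. This is the principal eigenvalue $\bar H_0(x_*,p)$.

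At a maximum, normalise $v\ge1$ and take $g=\log v$. Then (5) and (8) give $q\le\bar H_0(x_*,p)$.

At a minimum, normalise $v\le1$ and take $g=-\log v$. Then Lemma 3(c) and (8) give $q\ge\bar H_0(x_*,p)$.

So $\bar u$ is a subsolution and $\underline u$ is a supersolution. Lemma 4 completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Lemmas 3 and 4 apply unchanged. Only Section 4 has to be replaced.

### 5.1 Part (a)

**Lemma 6.** *Let $Z_0^N=z_N\to(x,y)\in E$, and put $W^N_s=\big(N(X^N_{s/N}-x_N),\,Y^N_{s/N}\big)$. Then $W^N$ can be coupled with the frozen process $W=(\xi,\eta)$ so that $W^N\to W$ in probability, uniformly on bounded time intervals.*

*Proof.* The process $W^N$ jumps by $(a_k^N,b_k^N)$ at rate $N^{\beta_k-1}\lambda_k^N$. For each $k$ with $\beta_k=1$, generate the jumps of both processes by thinning the same Poisson random measure.

Let $\sigma$ be the first time that either process leaves the ball of radius $R+1$. Put $D_N(s)=\mathbb E\sup_{r\le s\wedge\sigma}|W^N_r-W_r|$. Before $\sigma$, the values of $\lambda_k^N$ and $\lambda_k$ along the two processes are bounded and differ by at most $C|W^N-W|+o(1)$. By (1), the three kinds of jump contribute as follows.

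- For $\beta_k=1$, this difference bounds the rate at which only one process jumps. Common jumps differ by $o(1)$.
- For $\beta_k>1$, the drifts differ by at most $C|W^N-W|+o(1)$. The compensated jumps form a martingale with variance $O(N^{1-\beta_k})$.
- For $\beta_k<1$, the jumps are bounded and their expected number is $o(1)$.

With Doob's inequality we get $D_N(s)\le o(1)+C\int_0^sD_N$ on bounded intervals. Gronwall's lemma gives $D_N(s)\to0$. If $|W|\le R$ on $[0,s]$ and $\sigma\le s$, then $|W_\sigma^N-W_\sigma|\ge1$, so this event has probability $o(1)$. Let $R\to\infty$. ∎

Let $g$ be confining. For $0<\theta\le1$, convexity gives $H_N(\theta F)\le\theta H_NF$. So $\theta g$ is also confining, and it defines the same $\bar u$ and $\underline u$.

Fix $\theta\le1/2$ and apply Lemma 3(b) or (c) with $\theta g$ in place of $g$. The objects $\rho,\gamma,\chi$ do not depend on $\theta$. Start the chain at $z_N$ and fix $s>0$. Let $\tau$ be the minimum of $s/N$ and the exit time from $\{|x-x_*|\le\rho,\ g(y)\le N\}$.

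If $H_NF\le C$ on this set, with $C\ge0$, then $e^{N(F(Z^N_t)-Ct)}$ stopped at $\tau$ is a supermartingale. Hence
$$\mathbb E\,e^{N[F(Z^N_\tau)-F(z_N)]}\le e^{Cs}.\tag{9}$$

By Lemma 6, $\mathbb P(\tau=s/N)\to1$, and for each real $r$,
$$R_N(r):=N[\chi(X^N_\tau)-\chi(x_N)]+r[g(Y^N_\tau)-g(y_N)]\ \longrightarrow\ R(r):=p\cdot\xi_s+r[g(\eta_s)-g(y_*)]$$
in probability. Here $(\xi,\eta)$ is frozen at $x_*$ and starts from $(0,y_*)$.

The function $\ell(r)=\log\mathbb Ee^{R(r)}$ is convex by Hölder's inequality. Applying (9) to $F=\chi+g/N$ and using Fatou's lemma gives $\ell(1)\le C_0s$, where $C_0$ is independent of $\theta$ and $s$.

The strong Markov property gives
$$e^{Nu_N(t_N,z_N)}=\mathbb E\,e^{Nu_N(t_N-\tau,\,Z^N_\tau)}.\tag{10}$$

*At a maximum*, (4) and (10) give
$$1\le\mathbb E\exp\big\{N[\gamma(t_N-\tau)-\gamma(t_N)]+R_N(\theta)+N^{-1}\big\}.$$
The first term in the exponent is bounded and tends to $-qs$ in probability. By (9) with $F=2\chi+2\theta g/N$, the variables $e^{R_N(\theta)}$ are bounded in $L^2$. We may therefore pass to the limit, and convexity gives
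$$qs\le\ell(\theta)\le(1-\theta)\ell(0)+\theta C_0s.$$

*At a minimum*, the reversed form of (4), together with (10) and Fatou's lemma, gives
$$qs\ge\ell(-\theta)\ge(1+\theta)\ell(0)-\theta C_0s.$$

Now $\ell(0)=\log\mathbb E_{y_*}e^{p\cdot\xi_s}$, and $y_*$ does not depend on $s$. So $\limsup_{s\to\infty}\ell(0)/s=H(x_*,p)$. Divide by $s$, let $s\to\infty$, and then let $\theta\to0$. We get $q\le H(x_*,p)$ at a maximum and $q\ge H(x_*,p)$ at a minimum. Lemma 4 completes the proof. ∎

### 5.2 Part (b)

Fix $(x,p)$ and drop it from the notation. Let $Y$ have generator $L$ and semigroup $P_s$. By Girsanov's formula, multiplying the jump rates of the frozen process by $e^{p\cdot a_k}$ has likelihood ratio $\exp(p\cdot\xi_s-\int_0^sV(\eta_r)dr)$. Hence
$$\mathbb E_y\,e^{p\cdot\xi_s}=\mathbb E_y\exp\int_0^sV(Y_r)\,dr=:Q_s(y).$$

**Proof that $\Lambda\le\bar H_0$.** Put $G=-e^{-\varphi}Le^\varphi-V$. By (C4), this continuous function has compact sublevel sets, and $|V|=o(G)$ at infinity.

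Let $h\in\mathcal D^{++}$ or $h=e^\varphi$. Then $h(Y_s)\exp(-\int_0^s(Lh/h)(Y_r)dr)$ is a positive local martingale, so
$$\mathbb E_y\exp\Big(-\int_0^s\frac{Lh}h(Y_r)\,dr\Big)\le\frac{h(y)}{\inf h}.$$
As $G$ is bounded below, the case $h=e^\varphi$ shows that $Q_s(y)<\infty$.

Weight the law of $Y$ by $\exp(\int_0^sV)/Q_s(y)$. Let $\mu_s$ be the mean of $s^{-1}\int_0^s\delta_{Y_r}dr$ under the weighted law. Jensen's inequality gives
$$\int\Big(V+\frac{Lh}h\Big)d\mu_s\ge\frac1s\log Q_s(y)-\frac1s\log\frac{h(y)}{\inf h}.\tag{11}$$
Since $V$ is bounded below, the case $h=e^\varphi$ gives $\sup_{s\ge1}\int G\,d\mu_s<\infty$. So $(\mu_s)_{s\ge1}$ is tight and $V$ is uniformly integrable.

Choose $s\to\infty$ along which $s^{-1}\log Q_s(y)\to\Lambda(y)$ and $\mu_s$ converges weakly to some $\mu$. Then $V\in L^1(\mu)$. Passing to the limit in (11) for each $h\in\mathcal D^{++}$ gives $\int Vd\mu-J(\mu)\ge\Lambda(y)$.

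**Proof that $\Lambda\ge\bar H_0$.** Let $J(\mu)<\infty$. We claim that every bounded Borel $h$ with $\inf h>0$ satisfies
$$\int\log\frac{P_sh}h\,d\mu\ge-sJ(\mu).\tag{12}$$
If $h\in\mathcal D^{++}$, then $P_rh\in\mathcal D^{++}$ by the Feller property, and (12) follows by integrating $\partial_r\log P_rh=LP_rh/P_rh$. A continuous $h$ is the pointwise limit of $\varepsilon^{-1}\int_0^\varepsilon P_rh\,dr\in\mathcal D^{++}$. Inequality (12) is preserved under pointwise limits of functions with values in a fixed compact subset of $(0,\infty)$. So it extends to continuous $h$, and then to Borel $h$.

Fix $y_0$, and suppose that $P_1(y_0,A)=0$. By (C3), $P_1\mathbf 1_A=0$ everywhere. Then (12) with $h=1+n\mathbf 1_A$ gives $\mu(A)\log(1+n)\le J(\mu)$ for all $n$. Thus $\mu\ll P_1(y_0,\cdot)$.

Let $a>\Lambda(y_0)$. Since $Q_{n+1}(y_0)\ge e^{\inf V}P_1Q_n(y_0)$, the function $\sum_ne^{-an}Q_n$ is integrable with respect to $P_1(y_0,\cdot)$. Hence
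$$\limsup_n n^{-1}\log Q_n\le a\qquad\mu\text{-almost everywhere}.\tag{13}$$

Let $U=\min(V,\kappa)$. Define $h_0=1$ and $h_{j+1}=e^{\delta U}P_\delta h_j$, so that $h_j(y)=\mathbb E_y\exp(\delta\sum_{i<j}U(Y_{i\delta}))$. Iterating (12) gives $\int\log h_j\,d\mu\ge j\delta(\int Ud\mu-J(\mu))$. Take $\delta=n/j$ and let $j\to\infty$. Right continuity of the paths and bounded convergence give
$$\int U\,d\mu-J(\mu)\le\int\frac1n\log\mathbb E_y\,e^{\int_0^nU(Y_r)dr}\,\mu(dy).$$
The integrand is at most $\min(\kappa,n^{-1}\log Q_n(y))$. By (13) and the reverse Fatou lemma, the left side is at most $a$. Let $\kappa\to\infty$ and $a\downarrow\Lambda(y_0)$, and take the supremum over $\mu$. ∎

### 5.3 Part (c)

For $x$ in a compact set, $N[\chi(x+a_k/N)-\chi(x)]\le\kappa|a_k|$ for some $\kappa$. Let $e_1,\dots,e_d$ be the standard basis. There are finitely many $a_k$, so for large $R$,
$$e^{\kappa|a_k|}\le\frac1{2d}\sum_{p\in\{\pm Re_1,\dots,\pm Re_d\}}e^{p\cdot a_k}\qquad\text{for all }k.$$
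Hence $H_N(\chi+\varphi/N)$ is at most the average of $V^{x,p}+e^{-\varphi}L^{x,p}e^\varphi$ over these $2d$ values of $p$. This average is continuous and independent of $N$. By (C4), it tends to $-\infty$ as $\varphi(y)\to\infty$, uniformly in $x$. So $\varphi$ is confining. ∎

## 6. Condition (C2) cannot simply be dropped

Let $E_X=\mathbb R$, $E_Y=\{0,1,2,\dots\}$, $E^N=N^{-1}\mathbb Z\times E_Y$ and $Z^N_0=(0,0)$. The jumps are
$$y\to y+1\ \text{at rate }N,\qquad y\to y-1\ \text{at rate }Ny,\qquad x\to x+1/N\ \text{at rate }\sqrt N\,y^4.$$
The chain does not explode, $V=0$, and $L^{x,p}$ generates the M/M/∞ queue. Conditions (C1) and (C3) hold. Condition (C4) holds with $\varphi=1+y$, because
$$-e^{-\varphi}Le^\varphi=(1-e^{-1})y-(e-1).$$
All of (C2) holds except $\sup_yc<\infty$. The Hamiltonian is $\bar H_0=0$, for which (CP) is classical.

Let $n=\lceil\sqrt N\rceil$. From any level below $n$, the next jump of $Y^N$ is upward and occurs within time $1/N$ with probability at least $1/(2n)$. So, with probability at least $(2n)^{-n}e^{-n-1}=e^{-o(N)}$, the process $Y^N$ reaches $n$ by time $n/N$ and then stays there for time $1/N$.

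During that stay, $X^N$ makes a Poisson number of jumps with mean $n^4/\sqrt N\ge N^{3/2}$. Hence, for every $t>0$,
$$\mathbb P\big(X^N_t\ge\tfrac12\sqrt N\big)\ge e^{-o(N)}.$$
So $X^N_t$ is not exponentially tight. Condition (C4) concerns only the limiting operator and does not detect the third jump. This is why Theorem 2 imposes its Lyapunov bound on $H_N$.
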